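\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gtg}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gu}{\mathfrak u}
\newcommand{\gm}{\mathfrak m}
\newcommand{\nc}{\mathbf C}
\newcommand{\nz}{\mathbf Z}
\newcommand{\nq}{\mathbf Q}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ci}{\mathcal I}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\co}{\mathcal O}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}
\newcommand{\tens}{\mathbin{\dot{\otimes}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Id}{Id}
\newtheorem{theorem}{Theorem}[subsection]
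\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Harish-Chandra bimodules over Kac-Moody algebras]
{Harish-Chandra Bimodules over Kac-Moody Algebras and the
Kazhdan-Lusztig Tensoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define Harish-Chandra bimodules over an arbitrary symmetrizable
Kac-Moody algebra and prove the Bernstein-Gelfand equivalence for
them. For an affine algebra we obtain them from the Kazhdan-Lusztig
tensoring, disprove two conjectures of Frenkel and Malikov, and prove
a corrected version. We also extend to Kac-Moody algebras the theorems
of Duflo, Joseph and Vogan on primitive ideals.
\end{abstract}

\maketitle

\section{Introduction}

Frenkel and Malikov \cite{FM1} asked what a Harish-Chandra bimodule
over an affine Lie algebra should be. They expected these bimodules to
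be functors, to come from the Kazhdan-Lusztig tensoring, and to form a
category equivalent to the category $\co$. We give a definition and
prove that it has these properties. The equivalence turns out to hold
for every symmetrizable Kac-Moody algebra.

\subsection{The finite dimensional case.}
Let $\gtg$ be a simple Lie algebra with weight lattice $P$, let
$\lambda$ be a regular dominant weight, and let $U_\lambda$ be the
corresponding central quotient of $U(\gtg)$. A
$(U(\gtg),U_\lambda)$-bimodule is the same thing as a functor from
$U_\lambda$-modules to $\gtg$-modules which commutes with cokernels
and direct sums. It is a Harish-Chandra bimodule if its adjoint action
is locally finite. The theory rests on three statements.

(A) Evaluation at the Verma module $M(\lambda)$ is an equivalence
between these bimodules and the part of $\co$ with weights in
$\lambda+P$ \cite{BG}.

(B) The indecomposable projective bimodules are direct summands of the
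functors $V\otimes\,?$, with $V$ finite dimensional \cite{BG}.

(C) Ideals of $U_\lambda$ correspond to submodules of $M(\lambda)$
\cite{BG,Jo}. The primitive ones are annihilators of simple highest
weight modules \cite{Du}, and for integral $\lambda$ they are
classified by left cells (Joseph, Vogan; see \cite{Vo}).

\subsection{The Kac-Moody case.}
An infinite dimensional Kac-Moody algebra $\ga$ has neither a large
center nor a supply of finite dimensional modules. Its Levi
subalgebras $\gl_J$ of finite type have both. We therefore work with
the $\ga$-modules which are of highest weight type with respect to one
of the corresponding parabolic subalgebras. Over $\gl_J$ they are only
required to be locally finite for the center of $U(\gl_J)$; in
particular they need not be weight modules. A regular dominant weight
$\lambda$, integral or not, singles out a family $\cc^\lambda$ of such
modules, which replaces the category of $U_\lambda$-modules.

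A {\em Harish-Chandra bimodule} is then a functor on $\cc^\lambda$
which commutes with cokernels and direct sums, and which preserves
integrability of the adjoint action on $(\ga,\gl_J)$-bimodules (see
\ref{def}). These are properties of the functor, and the morphisms are
all natural transformations. If $\ga$ is finite dimensional, this is
the usual definition. Our main result, Theorem \ref{main}, is that
\begin{equation}\label{intro}
\HC(\lambda)\longrightarrow\co(\lambda+P),\qquad
H\mapsto H(M(\lambda)),
\end{equation}
{\em is an equivalence of categories.} This is (A). It classifies the
simple bimodules and provides a principal series, namely the preimages
of the Verma modules. Statement (C) also holds for every symmetrizable
$\ga$ (Theorem \ref{ideals}).

For an affine algebra at a non-critical level $k$, the Kazhdan-Lusztig
tensoring with a Weyl module is a Harish-Chandra bimodule (Proposition
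\ref{fusion}). Theorem \ref{proj} is the analogue of (B): every
indecomposable projective bimodule of level $k$ is a direct summand of
a composite of such tensorings. Here we need each wall of the dominant
chamber to contain a weight congruent to $\lambda$. This is automatic
if $k$ is irrational, or if $k+h^\vee$ is a positive rational number
with large numerator. For integral $\lambda$ it fails only in type
$E_8$ with numerator $30$, and we do not treat the cases where it
fails.

The conjectures of \cite{FM1} say that a morphism between tensoring
functors is determined by its value on one module. As stated they are
false. In sect.~\ref{conj} we give a counterexample and show that the
assertion becomes true when the functors are taken on $\cc^\lambda$
and evaluated at $M(\lambda)$.

\subsection{Earlier work.}
The closest work is that of Campbell and Dhillon \cite{CD}. They
define affine Harish-Chandra bimodules as loop group equivariant
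functors between DG categories and, under an integrality hypothesis,
identify the blocks with affine Hecke categories. For affine $\ga$,
(\ref{intro}) is an abelian counterpart of their results, and our
$\cc^\lambda$ is modelled on their subcategory generated by a Verma
module. We do not compare the two definitions. What is added here is
the abelian theory with arbitrary natural transformations, the passage
to all symmetrizable algebras, and the analogues of (B) and (C).

The tensoring of \cite{KL} was applied to $\co$ by Finkelberg
\cite{Fin} and to larger categories by Yakimov \cite{Ya}. The paper
\cite{FM2} classifies a semi-simple family of tensoring functors, and
\cite{FM1} proves a version of the first part of (C) for vertex
algebra ideals and Weyl modules. Tensoring with integrable modules
goes back to \cite{DGK}. That a Hecke category is glued from its parts
of finite type is a theme of \cite{TT}. The induction in \ref{exist}
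is an adaptation of Libedinsky's light leaves \cite{Li}, in the form
used in \cite{RW}.

\section{Preliminaries}

\subsection{ }\label{notation}
We use the following notation.

$\ga=\gn^-\oplus\gh\oplus\gn$ is a symmetrizable Kac-Moody algebra
over $\nc$, $W$ its Weyl group, $S$ the set of simple reflections, and
$w\cdot\mu=w(\mu+\rho)-\rho$.

$P=\{\mu\in\gh^*:\la\mu,\alpha_s^\vee\ra\in\nz,\ s\in S\}$; $M(\mu)$
is a Verma module and $L(\mu)$ its simple quotient.

$J$ always denotes a subset of $S$ generating a finite group $W_J$;
$\ga=\gu_J^-\oplus\gl_J\oplus\gu_J$ is the parabolic decomposition,
and $Z_J$ is the center of $U(\gl_J)$.

An $\gl_J$-module is {\em integrable} if it is a direct sum of finite
dimensional simple modules with weights in $P$; $E$ always denotes a
finite dimensional integrable module.

$\cc_J$ is the category of $\ga$-modules in which every vector is
killed by all elements of $U(\gu_J)$ of large degree and by an ideal
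of finite codimension in $Z_J$. If $J'\subset J$, then
$\cc_{J'}\subset\cc_J$.

On a module of $\cc_\emptyset$ the nilpotent part of the action of
$\gh$ commutes with $\ga$. It defines an action of the completion $R$
of $S(\gh)$ at $0$, whose maximal ideal we call $\gm$. For a coset
$\Omega\in\gh^*/P$, let $\cc_\emptyset(\Omega)$ consist of the modules
with generalized weights in $\Omega$, and $\co^n(\Omega)$ of those
among them killed by $\gm^n$. Thus $\co(\Omega)=\co^1(\Omega)$ is the
usual category $\co$, with no finiteness condition.

$\Delta(\mu)$ is the Verma module deformed over $R$. For $\gl_J$ in
place of $\ga$ we write $\Delta_J(\mu)$, and $\Pi_J(\mu)$ for its
projective cover. A deformed module $N$ is regarded as the inverse
system of the $N/\gm^mN$, and functors are applied to it termwise.

Throughout, $\lambda$ is {\em regular dominant}. This means that
$\la\lambda+\rho,\beta^\vee\ra\notin\nz_{\le0}$ for positive real
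roots $\beta$, that $2(\lambda+\rho,\beta)\ne(\beta,\beta)$ for
positive imaginary roots $\beta$, and that $w\cdot\lambda\neq\lambda$
for $w\ne1$. Dominant integral weights are examples. Let
$\ck\subset\cc_\emptyset$ consist of the modules all of whose simple
subquotients have the form $L(w\cdot\lambda)$, $w\in W$.

\begin{lemma}\label{KK}
The modules $M(w\cdot\lambda)$ lie in $\ck$, and
$\Hom(\Delta(\lambda),?)$ is exact on $\ck$.
\end{lemma}

{\bf Proof.} By \cite{KK}, the highest weights of the simple
subquotients of a Verma module are reached by steps
$\mu\mapsto\mu-m\beta$, where $\beta>0$, $m\ge1$ and
$2(\mu+\rho,\beta)=m(\beta,\beta)$. If $\mu=w\cdot\lambda$, then
$\beta$ must be real and the step replaces $w$ by a longer element.
Thus $M(w\cdot\lambda)\in\ck$, and $L(\lambda)$ occurs in it only for
$w=1$.

It suffices to check exactness on finitely generated modules. In a
truncated category containing these, $L(\lambda)$ has a deformed
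projective cover with a Verma flag satisfying BGG reciprocity
\cite{RCW,Fie}. Its factors other than $\Delta(\lambda)$ have highest
weights outside $W\cdot\lambda$. Hence any map from it to a module of
$\ck$ factors through $\Delta(\lambda)$. $\qed$

\subsection{Bimodules over $\ga$ and $\gl_J$.}\label{bimod}
Let $\cb_J$ be the category of $(\ga,\gl_J)$-bimodules which lie in
$\cc_J$ as left modules and are integrable under the adjoint action of
$\gl_J$. The right action of $Z_J$ on them is locally finite. A
finitely generated bimodule in $\cb_J$ is finitely generated as a left
module. For $Q\in\cb_J$ we form $Q\otimes E\in\cb_J$, with $\ga$
acting on $Q$ alone and $(q\otimes e)x=qx\otimes e-q\otimes xe$. Then
$(Q\otimes E)\otimes_{\gl_J}N=Q\otimes_{\gl_J}(E\otimes N)$.

The forgetful functor $\cb_J\to\cc_J$ has a right adjoint $\cl_J$:
the bimodule $\cl_JN$ is the integrable part of
$\Hom_\nc(U(\gl_J),N)$. Since
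$\Hom_{\gl_J}(E,\cl_JN)=\Hom_\nc(E,N)$, the functor $\cl_J$ is exact,
faithful, and commutes with direct sums. For $Q\in\cb_J$ the tensor
identity gives
\begin{equation}\label{LQ}
\cl_JQ\cong\bigoplus_{E\text{ simple}}(Q\otimes E)^{\oplus\dim E}.
\end{equation}
One may think of $\cl_JN$ as the algebraic family of all twists of $N$
by the Levi subgroup.

Call $\nu\in\gh^*$ {\em $J$-dominant} if
$\la\nu+\rho,\beta^\vee\ra\notin\nz_{\le0}$ for all positive roots of
$\gl_J$. Every coset of $P$ contains such weights. For such $\nu$ put
\[
\Gamma_\nu:\cb_J\to\cc_\emptyset,\qquad
\Gamma_\nu Q=Q\otimes_{\gl_J}\Delta_J(\nu).
\]
Its right adjoint $\Gamma^\nu$ sends $A$ to the sub-bimodule of
$\cl_JA$ formed by the maps which factor through some
$\Delta_J(\nu)/\gm^m$. We shall use the theorem of Bernstein and
Gelfand in Soergel's form \cite{BG,So}.

\begin{theorem}\label{BG}
The functor $\Gamma_\nu$ is exact. It kills the summands on which the
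right action of $Z_J$ has a generalized character other than that of
$\nu$. On the remaining summand of $\cb_J$ it is an equivalence with
$\cc_\emptyset(\nu+P)$, with inverse $\Gamma^\nu$.
\end{theorem}

The references treat $\ga=\gl_J$. The general case follows because
both functors commute with restricting the left action to $\gl_J$.
Translation out of the walls is faithful, so
\begin{equation}\label{detect}
Q\ne0\ \Longrightarrow\ \Gamma_\nu(Q\otimes E)\neq0
\text{ for some }\nu\text{ and }E.
\end{equation}

\section{Harish-Chandra bimodules}

\subsection{Definition.}\label{def}
A {\em stable family} is a collection of full subcategories
$\cd_J\subset\cc_J$, closed under subquotients and direct sums, such
that
\[
\cd_{J'}\subset\cd_J\ \text{ for }J'\subset J,\qquad
\cd_J\cap\cc_\emptyset=\cd_\emptyset,\qquad
\cl_J(\cd_J)\subset\cd_J.
\]
Let $\cc^{\lambda,n}$ be the smallest stable family containing
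$\Delta(\lambda)/\gm^n$, and put $\cc^\lambda=\cc^{\lambda,1}$. It is
described in Proposition \ref{gen} and Corollary \ref{cors}.

A {\em functor on a stable family} is a collection of linear functors
$H_J:\cd_J\to\cc_J$ which agree on the smaller categories. That is, we
are given transitive isomorphisms $H_J|_{\cd_{J'}}\cong H_{J'}$.
Morphisms are collections of natural transformations which agree in
the same sense. We usually drop the subscript. If a module
$Q\in\cd_J$ carries a commuting right action of $\gl_J$, then so does
$H(Q)$.

{\bf Definition.} $H$ is a {\em Harish-Chandra functor} if every $H_J$
commutes with cokernels and direct sums, and $H(Q)\in\cb_J$ whenever
$Q\in\cb_J$ lies in $\cd_J$. The category $\HC^n(\lambda)$ of
{\em Harish-Chandra bimodules} is the category of Harish-Chandra
functors on $\cc^{\lambda,n}$. We put $\HC(\lambda)=\HC^1(\lambda)$.

For example, $?\otimes L(\Lambda)$ with $\Lambda$ dominant integral is
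a Harish-Chandra functor on the family of all the $\cc_J$. For
$J=\emptyset$ the condition on bimodules says that $H$ preserves the
cosets of $P$ and the action of $R$.

\begin{theorem}\label{main}
For every $n\ge1$ the functor
\[
\HC^n(\lambda)\to\co^n(\lambda+P),\qquad
H\mapsto H(\Delta(\lambda)/\gm^n),
\]
is an equivalence of categories.
\end{theorem}

The proof is in sect.~\ref{proof}. We shall generate $\cc^{\lambda,n}$
from the Verma module by operations which commute with every
Harish-Chandra functor.

\subsection{Operations.}\label{ops}
For a $J$-dominant $\nu$ and an $\gl_J$-module $N$ put
\[
\Theta_N(A)=\Gamma^\nu(A)\otimes_{\gl_J}N,\qquad A\in\cc_\emptyset.
\]
We use two kinds of $N$. If $N=U(\gl_J)$, we get the left module
$\Gamma^\nu A$. If $N$ is a finite sum of modules $\Pi_J(\mu)$, it is
a summand of a sum of modules $E\otimes\Delta_J(\nu')$ with $\nu'$
$J$-dominant, so $\Theta_N$ takes values in $\cc_\emptyset$. An
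{\em operation} is a finite direct sum of composites of such functors.
By Theorem \ref{BG}, operations are exact, commute with direct sums,
and preserve finite generation. They also preserve stable families.

Let $H$ be a Harish-Chandra functor. A free presentation of $N$ gives
$H(Q\otimes_{\gl_J}N)=H(Q)\otimes_{\gl_J}N$. In particular
$\Gamma_\nu H(\Gamma^\nu A)=H(A)$ for $A$ in the coset of $\nu$. Since
$H(\Gamma^\nu A)\in\cb_J$, Theorem \ref{BG} identifies it with
$\Gamma^\nu H(A)$. For every operation $\Theta$ we thus get a
canonical isomorphism
\begin{equation}\label{c}
H\Theta\cong\Theta H.
\end{equation}
It is natural in $H$ and compatible with composition of
Harish-Chandra functors.

Call a morphism of operations $r:\Theta\to\Theta'$ {\em universal} if
(\ref{c}) identifies $H(r_A)$ with $r_{HA}$, for all Harish-Chandra
functors $H$ on all stable families. Universal morphisms may be added,
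composed, and composed with operations on either side. By
construction, the following are universal: the morphisms induced by
maps $N\to N'$, in particular right multiplications and the action of
$R$, and the adjunction morphisms for $\Gamma_\nu$ and $\Gamma^\nu$.

The same definitions, and (\ref{c}), apply to functors between
$\gl_J$-modules and $\ga$-modules, if only subsets of $J$ are used.
Parabolic induction, the coinvariants of $\gu_J^-$, and
$Q\otimes_{\gl_J}?$ for $Q\in\cb_J$ are Harish-Chandra functors in
this sense. Let $A\in\cc_\emptyset(\nu+P)$ and $Q=\Gamma^\nu A$, so
that $A=Q\otimes_{\gl_J}\Delta_J(\nu)$. If $\Theta$ involves only
subsets of $J$, then (\ref{c}) gives
\begin{equation}\label{local}
\Theta(A)\cong\Gamma^\nu(A)\otimes_{\gl_J}\Theta(\Delta_J(\nu)).
\end{equation}
If $\gm^mA=0$, we may replace $\Delta_J(\nu)$ here by
$\Delta_J(\nu)/\gm^m$; a general $A$ is a union of such modules. The
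isomorphism (\ref{local}) is universal, because
$H\circ(Q\otimes_{\gl_J}?)=H(Q)\otimes_{\gl_J}?$.

\subsection{Simple reflections.}
Let $s\in S$ and $J=\{s\}$. In each coset $\Omega$ choose a
$J$-dominant $\nu$, and let $\Xi_s$ be the operation $\Theta_N$ with
$N=\Pi_s(s\cdot\nu)$ on $\cc_\emptyset(\Omega)$. It takes values in
$\cc_\emptyset(s\Omega)$. Say that $s$ is {\em integral} on $\Omega$
if $\la\nu,\alpha_s^\vee\ra\in\nz$. For a word $\bx=(s_1,\dots,s_m)$
put $\Xi_\bx=\Xi_{s_1}\cdots\Xi_{s_m}$, and let $\bar\bx$ be the
reversed word.

\begin{lemma}\label{Xi}
(i) $\Xi_s$ is self-adjoint, with universal adjunction morphisms.
Where $s$ is integral there are universal morphisms
$\iota:\Id\to\Xi_s$ and $\epsilon:\Xi_s\to\Id$, and a universal
isomorphism $\Xi_s^2\cong\Xi_s\oplus\Xi_s$. Elsewhere there is a
universal isomorphism $\Xi_s^2\cong\Id$.

(ii) Let $a=\la\mu+\rho,\alpha_s^\vee\ra$. If $a\notin\nz$, then
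$\Xi_s\Delta(\mu)\cong\Delta(s\cdot\mu)$. If $a$ is a non-zero
integer, then $\Xi_s\Delta(\mu)$ has a Verma flag with factors
$\Delta(\mu)$ and $\Delta(s\cdot\mu)$; for $a>0$ the map $\iota$ is an
embedding with quotient $\Delta(s\cdot\mu)$. The same holds over
$\gl_J$ for $s\in J$.

(iii) The map $\epsilon$ is surjective on $M(\mu)$ if $a=0$, and is
not if $a\in\nz_{>0}$.

(iv) Let $\nu$ be $J$-dominant and $\by$ a reduced word for
$y\in W_J$. On $\cc_\emptyset(\nu+P)$, the operation $\Xi_\by$ is
universally isomorphic to the direct sum of $\Theta_{\Pi_J(y\cdot\nu)}$
and some $\Theta_{\Pi_J(z\cdot\nu)}$ with $z\in W_J$,
$\ell(z)<\ell(y)$.
\end{lemma}

{\bf Proof.} If $s$ is integral, $\Pi_s(s\cdot\nu)$ is the image of
$\Delta_s(\nu)$ under the wall crossing functor $\vartheta$. So
$\Gamma_\nu$ identifies $\Xi_s$ with wall crossing for the right
action. The morphisms in (i) are then the usual morphisms between
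projective functors. They are given by right multiplications on
bimodules $Q\otimes E$, and so are universal.

By parabolic induction it suffices to prove (ii) and (iii) over
$\gl_s$. By definition $\Xi_s\Delta_s(\nu)=\Pi_s(s\cdot\nu)$. If
$a\notin\nz_{\le0}$, translation from $\nu$ to $\mu$, which is a
Harish-Chandra functor, turns this into
$\Xi_s\Delta_s(\mu)=\Pi_s(s\cdot\mu)$. If $a\in\nz_{<0}$, then
$\Delta_s(\mu)=\vartheta\Delta_s(s\cdot\mu)/\Delta_s(s\cdot\mu)$,
whence $\Xi_s\Delta_s(\mu)=\vartheta\Pi_s(\mu)/\Pi_s(\mu)\cong\Pi_s(\mu)$.
This proves (ii). The non-integral case of (i) follows from (ii) and
(\ref{local}).

The cokernel of $\epsilon$ on $\Delta_s(\nu)$ is its largest quotient
which is locally finite over $\mathfrak{sl}_2$. Translation gives
(iii) for $a>0$. By (\ref{local}) the cokernel of $\epsilon$ is
locally finite over $\mathfrak{sl}_2$ on every module, which gives
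(iii) for $a=0$.

By (i), $\Xi_\by\Delta_J(\nu)$ is projective. By (ii), its Verma
factors are $\Delta_J(y\cdot\nu)$, once, and some
$\Delta_J(z\cdot\nu)$ with $\ell(z)<\ell(y)$. Decompose it into
indecomposables and apply (\ref{local}) to get (iv). $\qed$

\section{The equivalence}\label{proof}

Fix $n$, and put $M=\Delta(\lambda)/\gm^n$ and $M_\bx=\Xi_\bx M$. In
this section operations are restricted to $\co^n(\lambda+P)$.

\subsection{Uniqueness of universal morphisms.}

\begin{proposition}\label{uniq}
A universal morphism $r:\Theta\to\Theta'$ which vanishes on $M$
vanishes on every $A\in\co^n(\lambda+P)$.
\end{proposition}

{\bf Proof.} For dominant integral $\Lambda$, the module
$\Delta(\lambda+\Lambda)/\gm^n$ embeds in $M\otimes L(\Lambda)$. Since
$r$ is universal and $\Theta'$ is exact, $r$ vanishes on both.

Let $L=L(\Lambda')$ be integrable, with restricted dual $L^*$. Call a
map $f:A'\to A\otimes L$ {\em dense} if the contraction
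$A'\otimes L^*\to A$ is onto. Equivalently, $f$ lands in $B\otimes L$
for no proper subobject $B\subset A$. The same definition applies to
bimodules. The second description shows that the equivalence
$\Gamma^\nu$ preserves density, and the first shows that
$?\otimes_{\gl_J}N$ does. So if $f$ is dense, so is
$\Theta f:\Theta A'\to\Theta A\otimes L$. If moreover $r_{A'}=0$, then
\[
(r_A\otimes1)\circ\Theta f=\Theta'f\circ r_{A'}=0,
\]
and therefore $r_A=0$.

We may assume that $A$ is generated by a vector $v$ of generalized
weight $\mu$. Choose $\Lambda'$ so large that
$\Lambda=\mu+\Lambda'-\lambda$ is dominant and the elements
$e_s^{\la\Lambda',\alpha_s^\vee\ra+1}$ kill $v$. These elements
generate the annihilator in $U(\gn)$ of the lowest vector of $L^*$
\cite[Corollary 10.4]{Kac}. So there is an $\gn$-map $L^*\to A$
sending that vector to $v$. It vanishes in large degrees, and hence is
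a singular vector of $A\otimes L$. This vector defines a map
$\Delta(\lambda+\Lambda)/\gm^n\to A\otimes L$, which is dense because
$v$ generates $A$. $\qed$

\subsection{Existence of universal morphisms.}\label{exist}
For finitely generated $Y\in\cc_\emptyset$ put
$h_w(Y)=\nc_{w\cdot\lambda}\otimes_{\gh\oplus\gn^-}Y$. By Lemma
\ref{Xi}(ii), $M_\bx$ has a finite filtration by quotients of modules
$\Delta(w\cdot\lambda)$, with $\ell(w)$ at most the length $|\bx|$.
Thus $M_\bx\in\ck$, and
\begin{equation}\label{van}
h_w(M_\bx)=0\quad\text{if }\ell(w)>|\bx|.
\end{equation}

\begin{lemma}\label{leaves}
Let $\bw$ be a reduced word for $w$. Then $h_w(M_\bx)$ is spanned by
the images of $h_w(M_\bw)$ under universal morphisms
$\Xi_\bw\to\Xi_\bx$.
\end{lemma}

{\bf Proof.} Suppose that $\bw$ and $\bw'$ differ by a braid move.
Apply Lemma \ref{Xi}(iv) to the two reflections involved. It shows
that $\Xi_\bw$ and $\Xi_{\bw'}$ have a common universal summand, whose
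complements are sums of summands of shorter words. By (\ref{van}) the
complements contribute nothing to $h_w$. Hence the assertion does not
depend on the choice of $\bw$.

It is clear for the empty word $\bx$. Assume it for $\bx$, and let us
prove it for $s\bx$ and for a pair $w,sw$ with $\ell(sw)>\ell(w)$. Let
$\bar Y$ be the summand of the $\gl_s$-module $Y/\gu_s^-Y$ with the
generalized $Z_s$-character of $w\cdot\lambda$. By (\ref{c}),
$\overline{\Xi_sY}=\Xi_s\bar Y$. A family of maps to $Y$ is jointly
onto $\bar Y$ if and only if it is jointly onto $h_w(Y)$ and
$h_{sw}(Y)$.

By assumption, the universal maps from $M_\bw$ and $M_{s\bw}$ are
jointly onto $\bar M_\bx$. Apply $\Xi_s$ and Lemma \ref{Xi}(i). We
find that the universal maps from $M_\bw$ and $M_{s\bw}$ are jointly
onto $\bar M_{s\bx}$. Since $h_{sw}(M_\bw)=0$, this proves the
assertion for $sw$.

The same vanishing shows that $\bar M_\bw$ is a quotient of a sum of
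copies of the projective module $\Delta_s(w\cdot\lambda)$. Now use
Lemma \ref{Xi}(ii). If $s$ is not integral on $w\lambda+P$, then
$h_w(M_{s\bw})=0$. If it is, then $\iota$ maps $h_w(M_\bw)$ onto
$h_w(M_{s\bw})$. In both cases the assertion for $w$ follows. $\qed$

Let $\cd_\emptyset$ be the category of subquotients of direct sums of
the modules $M_\bx$. It lies in $\ck$ and is preserved by all $\Xi_s$.

\begin{proposition}\label{borel}
The $M_\bx$ are projective generators of $\cd_\emptyset$. Every map
$M_\bx\to M_\by$ is the value of a universal morphism.
\end{proposition}

{\bf Proof.} Let $Y$ be the quotient of $M_\bx$ by the images of all
universal maps $M\to M_\bx$. By Lemma \ref{leaves}, $h_1(Y)=0$. If
$L(\lambda)$ occurred in $Y/\gm Y$, Lemma \ref{KK} would give a
non-zero map from $M(\lambda)$ to the contragredient of $Y/\gm Y$,
that is, a non-zero functional on $h_1(Y)$. So $L(\lambda)$ does not
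occur in $Y/\gm Y$, nor, therefore, in $Y$.

By Lemma \ref{KK} again, every map $\Delta(\lambda)\to M_\bx$ is an
$R$-linear combination of universal maps from $M$. In particular
$\gm^n$ kills $\Hom(\Delta(\lambda),?)$ on $\cd_\emptyset$, so $M$ is
projective there. The universal adjunctions of Lemma \ref{Xi}(i) now
show that all $M_\bx$ are projective, and that all maps between them
are universal. Finally, $M_\bw$ maps onto $L(w\cdot\lambda)$ for
reduced $\bw$, by Lemma \ref{Xi}(ii). So these projectives generate.
$\qed$

\subsection{Passing from $\emptyset$ to $J$.}
A {\em $J$-word} is an operation $\Gamma^\nu\Xi_\bx$, where $\nu$ is
$J$-dominant and lies in the coset of the weights of $M_\bx$.

\begin{proposition}\label{gen}
(i) The modules $\Theta M$, for $J$-words $\Theta$, are finitely
generated projective generators of $\cc_J^{\lambda,n}$. Every map
between them is the value of a unique universal morphism.

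(ii) A bimodule of $\cb_J$ which lies in $\cc_J^{\lambda,n}$ is a
quotient of a direct sum of bimodules $\Theta M\otimes E$, for
$J$-words $\Theta$.

(iii) Let $J'\subset J$. Every $J'$-word $\Theta'$ has a presentation
$\Theta_1\to\Theta_0\to\Theta'\to0$ by universal morphisms, in which
$\Theta_0$ and $\Theta_1$ are finite sums of $J$-words.
\end{proposition}

{\bf Proof.} We begin with (iii). Let $\Theta'=\Gamma^{\nu'}\Xi_\bx$.
Some power $\gm^m$ kills $M_\bx$, and hence all $\Xi_\bx A$ by
Proposition \ref{uniq}. By (\ref{local}),
\[
\Theta'A=\Gamma^\nu(\Xi_\bx A)\otimes_{\gl_J}N,\qquad
N=\Gamma^{\nu'}(\Delta_J(\nu)/\gm^m).
\]
The $\gl_J$-module $N$ is finitely generated. A finite free
presentation of it gives (iii).

Let $\cb'_J$ consist of the $Q\in\cb_J$ such that all
$\Gamma_\nu(Q\otimes E)$ lie in $\cd_\emptyset$. It is closed under
subquotients, direct sums and $?\otimes E$. By Lemma \ref{Xi}(iv),
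\begin{equation}\label{summ}
B\mapsto\Gamma_{\nu'}(\Gamma^\nu B\otimes E)
=\Theta_{E\otimes\Delta_J(\nu')}(B)
\end{equation}
is universally a sum of summands of operations $\Xi_\by$. Therefore
$\Gamma^\nu B\in\cb'_J$ for $B\in\cd_\emptyset$. We have
\[
\Hom_{\cb_J}(\Gamma^\nu M_\bx\otimes E,Q)
=\Hom_\ga(M_\bx,\Gamma_\nu(Q\otimes E^*)).
\]
By Proposition \ref{borel} and (\ref{detect}), the bimodules
$\Theta M\otimes E$ are thus projective generators of $\cb'_J$.

Put $\cd_J=\{N\in\cc_J:\cl_JN\in\cb'_J\}$. This category is closed
under subquotients and direct sums. By (\ref{LQ}), a bimodule is in
$\cb'_J$ exactly when its left module is in $\cd_J$. In particular
$\cl_J$ preserves $\cd_J$. Since $\cl_J$ is an exact and faithful
right adjoint, the $\Theta M$ are projective generators of $\cd_J$.

Then (iii) gives $\cd_{J'}\subset\cd_J$, and the inclusion
$\Gamma^\nu\subset\cl_J$ gives
$\cd_J\cap\cc_\emptyset\subset\cd_\emptyset$. So $(\cd_J)$ is a stable
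family. Any stable family containing $M$ contains the $\Theta M$, and
so $\cd_J=\cc_J^{\lambda,n}$. This proves (ii) and the first part
of (i).

Let $Q=\Gamma^\nu M_\bx$ and $Q'=\Gamma^{\nu'}M_\by$. The left module
$Q$ is generated by a finite dimensional subspace stable under the
adjoint action. Hence $\Hom_\ga(Q,Q')$ is integrable under
$(xf)(q)=f(qx)-f(q)x$. So any $f$ in it has the form
$q\mapsto g(q\otimes e)$ for a bimodule map $g:Q\otimes E\to Q'$. By
adjunction, $g$ corresponds to a map
$\Gamma_{\nu'}(Q\otimes E)\to M_\by$. This map is universal by
(\ref{summ}) and Proposition \ref{borel}. Hence so are $g$ and $f$.
Uniqueness is Proposition \ref{uniq}. $\qed$

\subsection{Proof of Theorem \ref{main}.}
By Proposition \ref{gen}(i), a functor on $\cc_J^{\lambda,n}$ commuting
with cokernels and direct sums is the same as a linear functor on the
modules $\Theta M$. The same holds for natural transformations.

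Let $H,H'\in\HC^n(\lambda)$ and $\phi:HM\to H'M$. Since (\ref{c}) is
natural in $H$, a morphism $H\to H'$ with value $\phi$ on $M$ must
have value $\Theta\phi$ on $\Theta M$. Conversely, the maps
$\Theta\phi$ commute with universal morphisms, and hence with all maps
between the $\Theta M$. So they define natural transformations
$H_J\to H'_J$. These agree for $J'\subset J$ by Proposition
\ref{gen}(iii). Thus evaluation at $M$ is fully faithful.

Let $A\in\co^n(\lambda+P)$. For $J$-words $\Theta$ and universal
morphisms $r$ between them, {\bf define}
\[
H_J(\Theta M)=\Theta A,\qquad H_J(r_M)=r_A.
\]
This is well defined by Proposition \ref{gen}(i), and extends to
$\cc_J^{\lambda,n}$.

If $\Theta'$ is a $J'$-word with $J'\subset J$, its presentation
identifies $H_J(\Theta'M)$ with $\Theta'A$. The formula $H_J(r_M)=r_A$
then holds for every universal $r$ between words attached to subsets
of $J$. Indeed, lift $r_M$ to the presentations. The lift is
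universal, and the resulting square commutes on $A$ by Proposition
\ref{uniq}. It follows that these identifications define transitive
isomorphisms between the restriction of $H_J$ and $H_{J'}$.

Right multiplications are universal, so
$H(\Theta M\otimes E)=\Theta A\otimes E$ as bimodules. By Proposition
\ref{gen}(ii), $H$ is a Harish-Chandra functor, and $HM=A$. $\qed$

\subsection{ }
Write $H_A$ for the bimodule corresponding to $A$. The $H_{M(\mu)}$
form the {\em principal series}.

\begin{corollary}\label{cors}
(i) $\HC(\lambda)$ is abelian. Its simple objects are the
$H_{L(\mu)}$, $\mu\in\lambda+P$, and their multiplicities in the
principal series are those of simple modules in Verma modules.

(ii) The endomorphism ring of the identity of $\cc^{\lambda,n}$ is
$R/\gm^n$.

(iii) If $\lambda'\in\lambda+P$ is regular dominant, then
$H_{M(\lambda')}$ is an equivalence $\cc^\lambda\to\cc^{\lambda'}$.

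(iv) $\cc^\lambda_J$ contains every module generated by
$\gu_J$-invariant vectors on which $Z_J$ acts by the character of some
$w\cdot\lambda$.
\end{corollary}

{\bf Proof.} Parts (i) and (ii) are immediate. In (iii) the inverse is
$H_{M(\lambda)}$, since both composites fix the Verma module. In (iv)
we may take $\nu=w\cdot\lambda$ to be $J$-dominant. The universal
module with one such generator is then $\Gamma^\nu M(\nu)$, and
$M(\nu)$ is a quotient of $\Xi_\bw M(\lambda)$. $\qed$

\section{The Kazhdan-Lusztig tensoring}

Now let $\ga=\hg=\hg'\oplus\nc d$, where
$\hg'=\gtg[t,t^{-1}]\oplus\nc K$. A prime denotes intersection with
$\hg'$. Fix $k\neq-h^\vee$. The modules of level $k$ form a stable
family.

\subsection{Definition.}\label{tensdef}
Let $V$ be a finite dimensional $\gtg$-module and $V^k$ the induced
Weyl module. Let $N\in\cc_J$ be finitely generated of level $k$. Put
$Y=V\otimes N$, where $\hg'$ acts on $V$ by evaluation at $t=1$. By
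Frobenius reciprocity, the product $V^k\tens N$ of \cite{KL,Fin,Ya} is
dual to the space of smooth vectors in the full dual of $Y$. We recall
it in an equivalent form which avoids duals.

Choose $x$ in the Cartan subalgebra of $\gtg$ so that $D=d+x$
centralizes $\gl_J$ and has positive rational eigenvalues on $\gu_J$.
Grade $\hg$ by $D$, and set
\[
Y_m=Y/U(\gu_J^-)_{\le-m}Y,\qquad \hat Y=\varprojlim Y_m.
\]
Both $\hg'$ and the Sugawara operator $L_0$ act on $\hat Y$. The
operator $L=L_0-x$ satisfies $[L,a]=-[D,a]$ for $a\in\hg'$, and it
acts on every $Y_m$.

The $\gl'_J$-module $Y/\gu_J^-Y$ is finitely generated and is killed
by an ideal of finite codimension in the center of $U(\gl'_J)$. The
operator $L$ acts on it as an element of this center, and so has
finitely many eigenvalues. On the subsequent layers of the filtration
these eigenvalues are shifted by the degree. Therefore each generalized
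eigenspace of $L$ in $Y_m$ is independent of $m$ for $m$ large. The
module $V^k\tens N$ is the sum of these eigenspaces in $\hat Y$.

The nilpotent part $D_{\rm nil}$ of $D$ is an endomorphism of $N$. We
let $D$ act on $V^k\tens N$ as $-L_{\rm ss}+1\tens D_{\rm nil}$, where
$L_{\rm ss}$ is the semisimple part of $L$. We get a finitely generated
module in $\cc_J$. For arbitrary $N$, take the limit over finitely
generated submodules.

\begin{proposition}\label{fusion}
$V^k\tens\,?$ is a Harish-Chandra functor on the modules of level $k$.
\end{proposition}

{\bf Proof.} The functors $N\mapsto Y_m$ commute with cokernels and
direct sums. Hence so does $V^k\tens\,?$.

Let $J'\subset J$, let $N\in\cc_{J'}$ be finitely generated, and let
$F$ be the product computed using $J$. Each $Y_m$ is a finitely
generated module in the category $\cc_{J'}$ for $\gl'_J$, so
$F\in\cc_{J'}$. Comparing generalized eigenspaces gives
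$F/U(\gu_J^-)_{\le-m}F=Y_m$. Thus $F$ and $Y$ have the same completion
with respect to $\gu_{J'}^-$, and $F$ is also the product computed
using $J'$. The action of $d$ does not depend on $x$, because the
Cartan subalgebra of $\gtg$ is semisimple on $V$.

If $N\in\cb_J$, the adjoint action of $\gl'_J$ on $Y$ is integrable,
and hence so is its action on the $Y_m$. The left and right actions of
$D$ on $N$ have the same nilpotent part. By construction the same is
true on $V^k\tens N$, which therefore lies in $\cb_J$. $\qed$

\subsection{Projective bimodules.}
From now on we disregard shifts of $d$: highest weights are normalized
so that $d=-L_0$ on $M(\mu)$. A weight of level $k$ is then a weight of
$\gtg$. Let $\bar P$ be the weight lattice of $\gtg$. In this
subsection $\Delta(\mu)$ is deformed with the level kept fixed.

As in \cite{Fin} and \cite[4.5]{FM1}, $V^k\tens\Delta(\mu)$ has a
Verma flag whose factors are the $\Delta(\mu+\pi)$, with $\pi$ running
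over the weights of $V$. Indeed, $Y$ is free over $U(\gn^-)$ on the
product of $V$ with the highest weight space, and the completions
agree.

The integral Weyl group $W_\lambda$ acts by Euclidean reflections on
$\lambda+\bar P\otimes\mathbf R$, and the dominant weights form a
closed chamber. Consider the following condition.
\begin{enumerate}
\item[$(*)$] Each simple reflection of $W_\lambda$ generates the
stabilizer of some dominant weight in $\lambda+\bar P$.
\end{enumerate}

Each reflecting hyperplane meets $\lambda+\bar P$ in a coset of a
lattice. If $k\notin\nq$, the chamber is a cone. If $k+h^\vee=p/q>0$
in lowest terms, it is $p$ times one of finitely many polyhedra. So
$(*)$ holds for all $\lambda$ if $k\notin\nq$, or if $p$ exceeds a
constant depending only on $\gtg$.

For $\lambda\in\bar P$ and $k+h^\vee=p/q$, the chamber is given by
$x_i\ge0$ and $\sum a_ix_i\le p$. Here the $x_i$ are the coordinates
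of $\mu+\rho$, and the $a_i$ are the coefficients of a dominant
coroot. Regularity of $\lambda$ gives $p>\sum a_i$, and $(*)$ says
that $p-\sum a_i$ is a non-negative integral combination of the $a_i$.
Inspection shows that this fails only for $E_8$ and $p=30$.

\begin{theorem}\label{proj}
Let $\lambda$ be regular dominant of level $k$ and assume $(*)$. For
every $\mu\in\lambda+\bar P$, the projective cover of $H_{L(\mu)}$ in
$\HC(\lambda)$ is a direct summand of a functor
\[
G=V_1^k\tens(V_2^k\tens\cdots(V_m^k\tens\,?)).
\]
Up to shifts of $d$, every bimodule of level $k$ in $\HC(\lambda)$ is
therefore a quotient of a direct sum of such functors.
\end{theorem}

{\bf Proof.} Call a deformed module {\em attainable} if it is a direct
summand of some $G\Delta(\lambda)$.

Let $\xi,\xi'\in\lambda+\bar P$ be dominant, and let $V$ be simple
with extremal weight $\xi'-\xi$. For $w\in W_\lambda$ we have
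$|w\cdot\xi'-\xi|\ge|\xi'-\xi|$. Equality holds only if $w\cdot\xi'$
lies in the orbit of $\xi'$ under the stabilizer of $\xi$; this is
Jantzen's argument \cite[II.7.7]{Ja}. By the block decomposition
\cite{DGK,Fie}, $V^k\tens\Delta(\xi)$ thus has a direct summand with
one Verma factor for each point of that orbit. Taking $\xi=\lambda$,
we see that $\Delta(\xi')$ is attainable for every dominant $\xi'$.

Let $\sigma=s_\beta$ be a simple reflection of $W_\lambda$. If $\beta$
is not a simple root of $\hg$, choose $s$ with
$\la\beta,\alpha_s^\vee\ra>0$. This $s$ is not integral, because
distinct simple roots of the integral root system have non-positive
product. Moreover $s\beta$ is a simple integral root for
$s\cdot\lambda$, of smaller height. By induction, $\sigma$ is given by
a word $\by s\bar\by$ in which only the middle letter is integral on
the coset where it is applied. Put
\[
\Xi_\sigma=\Xi_\by\Xi_s\Xi_{\bar\by},
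\]
and let $\epsilon:\Xi_\sigma\to\Id$ be the universal morphism coming
from the middle letter. The outer factors are inverse equivalences
taking Verma modules to Verma modules. So parts (ii) and (iii) of
Lemma \ref{Xi} hold for $\sigma$, with $\beta$ in place of $\alpha_s$.

Take $\xi$ as in $(*)$ for $\sigma$, and $\xi'=\lambda$. We get an
attainable summand $X$ of $V^k\tens\Delta(\xi)$ with an exact sequence
\[
0\to\Delta(\lambda)\to X\to\Delta(\sigma\cdot\lambda)\to0.
\]
The map $\epsilon$ is onto for $M(\xi)$, hence for $\Delta(\xi)$. By
universality and Proposition \ref{fusion}, it is onto for $X$. It is
not onto for $M(\lambda)$, and hence not for $L(\lambda)$. Therefore
$L(\lambda)$ is not a quotient of $X$.

The module $\Xi_\sigma\Delta(\lambda)$ is projective, so its map onto
$\Delta(\sigma\cdot\lambda)$ lifts to $X$. The cokernel of the lift is
a quotient of both $X$ and $\Delta(\lambda)$, and so is zero. The two
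modules have the same Verma factors. Thus
$X\cong\Xi_\sigma\Delta(\lambda)$.

Say $X$ is a summand of $G'\Delta(\lambda)$. If $X'$ is a summand of
$G\Delta(\lambda)$, then $\Xi_\sigma X'$ is a summand of
$G\Xi_\sigma\Delta(\lambda)$ by (\ref{c}), and hence of
$GG'\Delta(\lambda)$. So the $\Xi_\sigma$ preserve attainability.

Write $\mu=\sigma_1\cdots\sigma_l\cdot\xi$ with $\xi$ dominant and $l$
minimal. Then $\Xi_{\sigma_1}\cdots\Xi_{\sigma_l}\Delta(\xi)$ is
attainable, is projective, and maps onto $L(\mu)$. Reducing modulo
$\gm$, we find that the projective cover of $L(\mu)$ in $\co$ is a
summand of some $G(M(\lambda))$. Theorem \ref{main} turns this into a
direct summand of the functor $G$. $\qed$

\section{Annihilating ideals}

\subsection{ }
Let $\ga$ be arbitrary again. An {\em ideal} $\ci$ of $\cc^\lambda$ is
a subfunctor $N\mapsto\ci N$ of the identity which commutes with direct
sums and preserves surjections. For finite dimensional $\ga$ this is
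the same as a two-sided ideal of $U_\lambda$. Let $\Ann N$ be the sum
of all ideals which kill $N$. It is called {\em primitive} if $N$ is a
simple module in some $\cc_J^\lambda$. We write $\le_L$ for the left
Kazhdan-Lusztig preorder on $W$, with $1$ as its largest element.

\begin{theorem}\label{ideals}
(i) The map $\ci\mapsto\ci M(\lambda)$ is an isomorphism from the
lattice of ideals of $\cc^\lambda$ onto the lattice of submodules of
$M(\lambda)$.

(ii) Every primitive ideal equals $\Ann L(w\cdot\lambda)$ for some
$w\in W$.

(iii) If $\lambda$ is integral, then
$\Ann L(x\cdot\lambda)\subset\Ann L(y\cdot\lambda)$ if and only if
$x\le_Ly$. So the primitive ideals are in bijection with the left
cells of $W$.
\end{theorem}

{\bf Proof.} (i) The functor $\Id/\ci$ commutes with cokernels and
direct sums. It is a Harish-Chandra functor because $\cb_J$ is closed
under quotients. Conversely, a surjection $M(\lambda)\to A$ gives a
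morphism $\Id\to H_A$. This morphism is onto for the modules
$\Theta M(\lambda)$, hence for all modules, and so its kernel is an
ideal. Now apply Theorem \ref{main}.

(ii) The modules killed by a given ideal form a stable family, because
$\cl_JN$ embeds in a product of copies of $N$. Let $N\in\cc_J^\lambda$
be simple. By Proposition \ref{gen}, it is a quotient of a
sub-bimodule $\Gamma^\nu B\subset\cl_JN$ with $B$ finitely generated.
Thus $\Ann N$ kills $B$.

Choose $z\in\gh$ with $\alpha_s(z)=0$ for $s\in J$ and $\alpha_s(z)=1$
otherwise, and let $c$ be an eigenvalue of $z$ on $N$. The generalized
$c$-eigenspace of $B$ has finite length over $\gl_J$. So $B$ has a
finite filtration in which every factor either is simple or does not
have the eigenvalue $c$. The functor $\Gamma^\nu$ is exact and creates
no new eigenvalues of $z$. Hence $N$ is a subquotient of
$\Gamma^\nu L$ for a simple factor $L=L(w\cdot\lambda)$. This gives
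$\Ann N\subset\Ann L\subset\Ann N$.

(iii) Write $L_x=L(x\cdot\lambda)$. Let $\Pi_y$ be the indecomposable
summand of $\Xi_\by\Delta(\lambda)$ which maps onto $L_y$, where $\by$
is a reduced word for $y$. It is the deformed projective cover of
$L_y$ in $\ck$. By BGG reciprocity and the Kazhdan-Lusztig conjecture
for $\ga$ \cite{KT}, the multiplicity of $\Delta(z\cdot\lambda)$ in
$\Pi_y$ is $P_{z,y}(1)$. So the classes of the $\Pi_y$ form the
Kazhdan-Lusztig basis of $\nz[W]$, on which $\Xi_s$ acts as left
multiplication by $1+s$. By adjunction and the positivity of the
structure constants,
\begin{equation}\label{cell}
x\le_Ly\iff L_y\text{ occurs in }\Xi_\bx L_x\text{ for some word }\bx.
\end{equation}
In particular $x\le_Ly$ implies $\Ann L_x\subset\Ann L_y$.

For the converse, let $B\subset M(\lambda)$ be the sum of the images of
all maps from the $\Pi_z$ with $x\not\le_Lz$. Let $\ci$ be the ideal
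with $\ci M(\lambda)=B$. By (\ref{c}), $\ci$ sends
$\Xi_\bx M(\lambda)$ to $\Xi_\bx B$. By (\ref{cell}),
\[
\Hom(\Xi_\bx B,L_x)=\Hom(B,\Xi_{\bar\bx}L_x)=0,
\]
so $\ci$ kills $L_x$. If $\ci$ also kills $L_y$, then $L_y$ is a
quotient of $\Xi_\by(M(\lambda)/B)$. Some summand $\Pi_z$ of
$\Xi_{\bar\by}\Pi_y$ then maps non-trivially to $M(\lambda)/B$. This
gives $x\le_Lz\le_Ly$. $\qed$

\section{Are the conjectures of Frenkel and Malikov true?}\label{conj}

\subsection{A counterexample.}
Conjectures 6.1.1 and 6.2.1 of \cite{FM1} concern tensoring functors
on a block of the $\gtg$-semi-simple part of $\co$, and their
evaluation at the dominant Weyl module. Take all the weights in them to
be $0$, and both modules to be the vacuum module. Each conjecture then
asserts that an endomorphism of the identity functor of the principal
block is determined by its value on the vacuum module.

The nilpotent part of $L_0$ is such an endomorphism, and it vanishes on
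the vacuum module. Let $k=0$ and let $\gtg$ be arbitrary. Make
$\nc v\oplus\gtg$ a $\gtg[t]$-module, with the obvious action of
$\gtg$, by setting $(at)b=(a,b)v$ and $(at)v=0$, and letting
$t^2\gtg[t]$ act by zero. The induced module is an extension of the
Weyl modules with highest weights $0$ and $\theta=s_0\cdot0$, where
$\theta$ is the highest root. So it lies in the principal block. For
$b\in\gtg$ the Sugawara formula gives
\[
L_0\,b=b+\frac1{h^\vee}(bt^{-1})v,\qquad
L_0\,(bt^{-1})v=(bt^{-1})v.
\]
Thus $L_0$ is not semisimple, and both conjectures fail. The
logarithmic projective modules of \cite{MY} give the same conclusion
for $\mathfrak{sl}_2$ at every admissible level.

\subsection{The corrected statement.}
The expected analogue of \cite[Theorem 3.5]{BG} holds once the
functors are taken on $\cc^\lambda$. By Theorem \ref{main} and
Proposition \ref{fusion} we get the following, without assuming $(*)$.

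\begin{corollary}
Let $\lambda$ be regular dominant of level $k$. Let $G$ and $G'$ be
direct summands of composites of tensorings with Weyl modules, regarded
as functors on $\cc^\lambda$. Then the evaluation map
\[
\Hom(G,G')\to\Hom_{\hg}\bigl(G(M(\lambda)),G'(M(\lambda))\bigr)
\]
is an isomorphism.
\end{corollary}

\end{document}
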